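\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\rbx}{\hfill\rule{1ex}{1ex}\medskip}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\tH}{\widetilde{\mathbb{H}}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\La}{\mathbf{\Lambda}}
\newcommand{\vf}{\varphi}
\newcommand{\wh}{\widehat}

\begin{document}

\begin{center}
{\Large\textbf{On the lifting of Mellin convolution operators\\[1mm]
from Bessel potential spaces}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\begin{abstract}
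A short proof is given of the theorem of V.~D.~Didenko and
R.~Duduchava on the lifting of Mellin convolution operators from
Bessel potential spaces to Lebesgue spaces. The kernel
$(t-c\tau)^{-1}$ is written as an integral of exponentials over a
ray, and on this ray Bessel potentials act by multiplication. The
commutation formula then reduces to the rule $(cw)^s=c^sw^s$, for all
real $s$ at once. The same integral gives the boundedness of the
operators and the compactness of the remainder, both of which the
original proof takes from other papers. The Fredholm criterion and the
index formula are derived as a consequence.
\end{abstract}

\section*{Introduction}

Elliptic boundary value problems in planar domains with corners lead
to integral equations whose kernels have a fixed singularity at the
vertex. For instance, the mixed problem for the Helmholtz equation in
an angle of size $\alpha$ produces the Mellin convolutions
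\begin{equation}\label{e1}
\K_c\vf(t):=\frac1\pi\int_0^\infty\frac{\vf(\tau)\,d\tau}{t-c\tau},
\qquad c\in\C\setminus[0,\infty),
\end{equation}
with $c=e^{\pm i\alpha}$ (see \cite{DT16}). The unknown densities are
traces of solutions, so the equations have to be studied in spaces of
fractional, and often negative, smoothness. The usual tool is lifting:
an operator $\A:\tH^s_p(\R^+)\to\bH^s_p(\R^+)$ is replaced by the
equivalent operator $\La^s_{-\gamma}\A\La^{-s}_\gamma$ in
$\bL_p(\R^+)$, where $\La^s_{\pm\gamma}$ are Bessel potentials. For
Fourier convolutions this procedure is classical \cite{Du79,Es81}.

For Mellin convolutions it was taken up by Duduchava \cite{Du13} and
carried out by Didenko and Duduchava \cite{DD}; applications can be
found in \cite{DT16,DTs15}. The main result of \cite{DD}, Theorems~5.1
and~5.2 there, expresses the lifted operator through Mellin and
Fourier convolutions. Its proof has three ingredients.
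\begin{itemize}
\item The boundedness of $\K_c$ in Bessel potential spaces, which is
quoted from \cite{Du13}.
\item The formula $\La^s_{-\gamma}\K_c=c^{-s}\K_c\La^s_{-c\gamma}$
\cite[Theorem 3.1]{DD}. It is proved separately for positive integers,
for negative integers and for $-1<s<0$. In the last case the kernels
of both sides are expressed through the incomplete gamma function by
means of three table integrals.
\item The compactness of commutators of Mellin and Fourier
convolutions, which is quoted from \cite{Du87} and earlier work.
\end{itemize}
In the present paper all three are replaced by one elementary
identity,
\begin{equation}\label{e2}
\frac1{t-c\tau}=i\int_L e^{-i\zeta t}\,e^{ic\zeta\tau}\,d\zeta,
\qquad t,\tau>0,
\end{equation}
where $L$ is a ray along which both exponentials decay. A Bessel
potential placed to the left of $\K_c$ multiplies the integrand by its
symbol at $\zeta$, and one placed to the right multiplies it by its
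symbol at $c\zeta$. No special functions and no case distinctions in
$s$ or $c$ occur, and no earlier result on Mellin convolutions enters
the proof of the lifting theorem.

For $c=-1$, identity \eqref{e2} is the classical factorization of the
Carleman operator into two Laplace transforms. Inserting a multiplier
between the two factors is a familiar device in the theory of Hankel
operators: see Yafaev \cite{Ya}, who calls the multiplier the
sigma-function, and Widom \cite{Wi66} for boundedness and compactness
in the discrete case. We borrow this device, turn the ray according to
the pole $c$, and apply it to the lifting problem. The lifting
formulae themselves are due to \cite{DD}.

The paper is arranged in five sections. Section~\ref{s1} introduces
the operators suggested by \eqref{e2}, and Section~\ref{s2} recalls
Bessel potentials. Boundedness and commutation are proved in
Section~\ref{s3}, and compactness in Section~\ref{s4}. The main
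result, Theorems~\ref{t5.1} and~\ref{t5.2}, opens Section~\ref{s5}. It
is followed by its consequences for multiple poles and for Fredholm
properties. For the latter we use, as \cite{DD} does, the
$\bL_p$-theory of \cite{Du87}. References to \cite{DD} are to the
arXiv text. A few formulae printed there need adjustment, and these
are identified in Remarks~\ref{r1}--\ref{r3}.

\section{Mellin convolution operators as integrals over a ray}
\label{s1}

Throughout, $1<p<\infty$, $p':=p/(p-1)$, $\R^+:=(0,\infty)$, and
$\C^\pm$ are the open upper and lower half-planes. Functions on $\R^+$
are extended by zero, the pairing $\langle f,\psi\rangle=\int f\psi$
is bilinear, and
\[
\wh\vf(w)=\mathcal F\vf(w):=\int_{\R}e^{iwx}\vf(x)\,dx .
\]
For $\vf\in\bL_p(\R^+)$ this integral converges if $w\in\C^+$. All
powers are principal, except that for the pole
$c\in\C\setminus[0,\infty)$ we put
\[
c=|c|e^{i\theta},\quad 0<\theta<2\pi,\qquad c^s:=|c|^se^{is\theta}.
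\]

Let $L:=\{\rho e^{-i\theta/2}:\rho>0\}$, oriented from $0$ to
$\infty$, and let $\kappa:=\sin(\theta/2)>0$. For $\zeta\in L$ one has
\begin{equation}\label{e3}
\zeta\in\C^-,\qquad c\zeta\in\C^+,\qquad
|e^{-i\zeta t}|=e^{-\kappa|\zeta|t},\qquad
|e^{ic\zeta\tau}|=e^{-\kappa|c\zeta|\tau},
\end{equation}
and \eqref{e2} follows by integrating the exponential. Given a bounded
continuous function $m$ on $L$, define
\begin{equation}\label{e4}
\K_c[m]\vf(t):=\frac i\pi\int_L m(\zeta)\,e^{-i\zeta t}\,
\wh\vf(c\zeta)\,d\zeta,\qquad t>0 .
\end{equation}

\begin{lemma}\label{l1.1}
The operator $\K_c[m]$ is bounded in $\bL_p(\R^+)$, with norm at most
$C_{c,p}\sup|m|$. Moreover, $\K_c[1]=\K_c$, and for
$\vf\in\bL_p(\R^+)$, $\psi\in\bL_{p'}(\R^+)$,
\begin{equation}\label{e5}
\langle\K_c[m]\vf,\psi\rangle=\frac i\pi\int_L m(\zeta)\,
\wh\vf(c\zeta)\,\wh\psi(-\zeta)\,d\zeta .
\end{equation}
\end{lemma}
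\pf By \eqref{e3},
$\int_L|e^{-i\zeta t}e^{ic\zeta\tau}|\,|d\zeta|
=\kappa^{-1}(t+|c|\tau)^{-1}$. The substitution $\tau=tu$ and
H\"older's inequality give Hilbert's inequality
\[
\int_0^\infty\!\!\int_0^\infty
\frac{|\vf(\tau)\psi(t)|}{t+|c|\tau}\,d\tau\,dt
\leqslant\|\vf\|_p\|\psi\|_{p'}
\int_0^\infty\frac{u^{-1/p}\,du}{1+|c|u}<\infty .
\]
All assertions now follow from Fubini's theorem and \eqref{e2}. \rbx

\section{Fourier convolution operators and Bessel potential spaces}
\label{s2}

Let $W^0_a:=\mathcal F^{-1}a\mathcal F$, let $r_+$ be the restriction
to $\R^+$, and let $W_a:=r_+W^0_a$. The Bessel potential space
$\bH^s_p(\R)$ consists of the tempered distributions $u$ with
$W^0_{(1+\xi^2)^{s/2}}u\in\bL_p(\R)$. Its elements supported in
$[0,\infty)$ form the subspace $\tH^s_p(\R^+)$, and
$\bH^s_p(\R^+):=r_+\bH^s_p(\R)$ carries the quotient norm. For $s=0$
both spaces are $\bL_p(\R^+)$. The notion of lifting rests on the
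following standard facts (see \cite[\S\,2.10.3]{Tr95},
\cite[Lemma 5.1]{Du79} and \cite{Es81}).

\begin{proposition}\label{p2.1}
Let $r,s\in\R$ and $\gamma\in\C^+$. The set $C_0^\infty(\R^+)$ is
dense in $\tH^r_p(\R^+)$. The Bessel potentials
\begin{align*}
\La^s_\gamma&:=W^0_{(\xi+\gamma)^s}:
\tH^r_p(\R^+)\to\tH^{r-s}_p(\R^+),\\
\La^s_{-\gamma}&:=r_+W^0_{(\xi-\gamma)^s}\ell:
\bH^r_p(\R^+)\to\bH^{r-s}_p(\R^+)
\end{align*}
are isomorphisms with inverses $\La^{-s}_{\pm\gamma}$. Here $\ell f$
is any extension of $f$ to $\R$, and the result does not depend on its
choice.
\end{proposition}

Let $\mathcal P_\pm$ be the set of finite products of functions
$(\xi\pm\gamma)^s$ with $\gamma\in\C^+$, $s\in\R$. For
$a\in\mathcal P_\pm$ we identify $W_a$ with the corresponding product
of Bessel potentials. We also write
\[
g^s_{\omega_1,\omega_2}(\xi):=(\xi+\omega_1)^s(\xi+\omega_2)^{-s},
\qquad\omega_1,\omega_2\in\C\setminus\R .
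\]
Thus $\La^s_{\omega_1}\La^{-s}_{\omega_2}=W_{g^s_{\omega_1,\omega_2}}$
whenever $\omega_1$ and $\omega_2$ lie in the same half-plane.

Let $\bS_+$ be the set of Schwartz functions supported in
$[0,\infty)$. By the Paley--Wiener theorem, their Fourier transforms
are the Schwartz functions which extend continuously to
$\overline{\C^+}$, are holomorphic in $\C^+$, and decay there faster
than any power. Multiplication by $b\in\mathcal P_+$ preserves this
class. Hence
\begin{equation}\label{e6}
W_b\vf\in\bS_+,\qquad \wh{W_b\vf}(w)=b(w)\wh\vf(w),
\qquad\vf\in\bS_+,\ w\in\C^+ .
\end{equation}
If $a\in\mathcal P_-$, the class is also preserved by multiplication
by $a(-\xi)$, which is the symbol of the transpose of $W^0_a$. So for
$\psi\in C_0^\infty(\R^+)$ the function $\psi_a:=W^0_{a(-\xi)}\psi$
lies in $\bS_+$, and
\begin{equation}\label{e7}
\langle W_af,\psi\rangle=\langle f,\psi_a\rangle,\qquad
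\wh{\psi_a}(-\zeta)=a(\zeta)\wh\psi(-\zeta)
\end{equation}
for all $f\in\bL_p(\R^+)$ and $\zeta\in\C^-$.

\section{Mellin convolution operators in Bessel potential spaces:
boundedness and commutation}
\label{s3}

Let $a\in\mathcal P_-$, $b\in\mathcal P_+$, $\vf\in\bS_+$ and
$\psi\in C_0^\infty(\R^+)$. Apply \eqref{e5} with $m=1$ to the
functions $W_b\vf$ and $\psi_a$. By \eqref{e6} and \eqref{e7},
\begin{equation}\label{e8}
\langle W_a\K_cW_b\vf,\psi\rangle=\frac i\pi\int_L
a(\zeta)\,b(c\zeta)\,\wh\vf(c\zeta)\,\wh\psi(-\zeta)\,d\zeta .
\end{equation}
Thus, on $\bS_+$, the operator $W_a\K_cW_b$ is determined by the
single function $a(\zeta)b(c\zeta)$. Both theorems of this section are
read off from this formula.

\begin{theorem}\label{t3.1}
For every $s\in\R$ the operator $\K_c$ extends from $\bS_+$ to a
bounded operator $\tH^s_p(\R^+)\to\bH^s_p(\R^+)$. For every
$\gamma\in\C^+$,
\begin{equation}\label{e9}
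\La^s_{-\gamma}\K_c\La^{-s}_\gamma=\K_c[m_s],\qquad
m_s(\zeta):=(\zeta-\gamma)^s(c\zeta+\gamma)^{-s}.
\end{equation}
\end{theorem}
\pf The function $m_s$ is continuous on $L$ and has the finite limits
\begin{equation}\label{e10}
m_s(0)=e^{-\pi si},\qquad m_s(\infty)=c^{-s},
\end{equation}
so it is bounded. By \eqref{e8} and \eqref{e5}, equality \eqref{e9}
holds on $\bS_+$. Therefore
$\K_c=\La^{-s}_{-\gamma}\K_c[m_s]\La^s_\gamma$ on $\bS_+$, and the
right-hand side is bounded from $\tH^s_p(\R^+)$ to $\bH^s_p(\R^+)$ by
Lemma~\ref{l1.1} and Proposition~\ref{p2.1}. Since $\bS_+$ is dense,
the theorem follows. \rbx

\begin{theorem}\label{t3.2}
Let $r,s\in\R$, $\gamma,\gamma_0\in\C^+$ and $c\gamma_0\in\C^-$. Then
\begin{equation}\label{e11}
\La^s_{-\gamma}\K_c
=c^{-s}W_{g^s_{-\gamma,-\gamma_0}}\K_c\La^s_{-c\gamma_0}
\;:\;\tH^r_p(\R^+)\to\bH^{r-s}_p(\R^+).
\end{equation}
In particular, if $c\gamma\in\C^-$, then
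$\La^s_{-\gamma}\K_c=c^{-s}\K_c\La^s_{-c\gamma}$.
\end{theorem}
\pf Let $\zeta\in L$ and $w:=\zeta-\gamma_0$. Then $w\in\C^-$ and
$cw\in\C^+$. The difference of the principal arguments of $cw$ and $w$
lies in $(0,2\pi)$, so it equals $\theta$, and $(cw)^s=c^sw^s$. Hence
\begin{equation}\label{e12}
(\zeta-\gamma)^s
=c^{-s}g^s_{-\gamma,-\gamma_0}(\zeta)\,(c\zeta-c\gamma_0)^s .
\end{equation}
By \eqref{e8} the two sides of \eqref{e11} agree on $\bS_+$. Both are
bounded by Theorem~\ref{t3.1} and Proposition~\ref{p2.1}. \rbx

A suitable $\gamma_0$ always exists; one can take
$\gamma_0=-e^{-i\theta/2}$.

\begin{remark}\label{r1}
{\rm In \cite{DD} the argument of $c$ is taken between $-\pi$ and
$\pi$. For $\operatorname{Im}c<0$ this corresponds to the branch
$\pi<\arg(\xi-\gamma)<2\pi$ in $\La^s_{-\gamma}$: the two changes
together multiply both sides of \eqref{e11} by $e^{2\pi si}$. When
poles in both half-planes occur in one operator, a single branch has
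to serve for all of them. This is why we keep $0<\arg c<2\pi$.}
\end{remark}

\section{Products of Mellin and Fourier convolution operators}
\label{s4}

Up to a compact operator, only the two end values of $m$ matter in
$\K_c[m]$, and the multiplier can be traded for a Fourier convolution
with the same end values.

\begin{lemma}\label{l4.1}
Let $a=a(\infty)+\wh k$ with $k\in\bL_1(\R)$, and let $m$ be a
continuous function on $L$ with limits $m(0)=a(0)$ and
$m(\infty)=a(\infty)$. Then $\K_cW_a-\K_c[m]$ is compact in
$\bL_p(\R^+)$.
\end{lemma}
\pf Subtracting a constant, we may suppose that $a(\infty)=0$. By
Young's inequality and Lemma~\ref{l1.1}, the operator depends
continuously on $k\in\bL_1$ and on $m$ in the uniform norm.
Approximating with $\int k=m(0)$ kept fixed, we may therefore suppose
that $k\in C_0^\infty(\R)$, that $m=\int k$ near $0$, and that $m=0$
near $\infty$.

Put $e_\zeta(t):=e^{-i\zeta t}$ and $f_\zeta(t):=e^{ic\zeta t}$ for
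$t>0$, both extended by zero. Since $W_a\vf=r_+(k*\vf)$, definition
\eqref{e4} gives
\begin{equation}\label{e13}
\begin{gathered}
(\K_cW_a-\K_c[m])\vf
=\frac i\pi\int_L\langle\vf,v_\zeta\rangle\,e_\zeta\,d\zeta,\\
v_\zeta:=\int_\R k(y)f_\zeta(\cdot+y)\,dy-m(\zeta)f_\zeta .
\end{gathered}
\end{equation}
The functions $e_\zeta\in\bL_p$ and $v_\zeta\in\bL_{p'}$ depend
continuously on $\zeta\in L$, and
$\|e_\zeta\|_p=(p\kappa|\zeta|)^{-1/p}$. For large $|\zeta|$,
\[
\|v_\zeta\|_{p'}\leqslant\|k\|_{p'}\|f_\zeta\|_1=O(|\zeta|^{-1}).
\]
For small $|\zeta|$ we have
$v_\zeta=\int k(y)[f_\zeta(\cdot+y)-f_\zeta]\,dy$. The total variation
of $f_\zeta$ on $\R$ is $1+1/\kappa$, so the bracket has $\bL_1$-norm
at most $(1+1/\kappa)|y|$. Its modulus is at most $2$, and hence
$\|v_\zeta\|_{p'}=O(1)$.

Thus $\|e_\zeta\|_p\|v_\zeta\|_{p'}\leqslant
C|\zeta|^{-1/p}(1+|\zeta|)^{-1}$, which is integrable over $L$. So
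\eqref{e13} is a norm convergent integral of rank one operators, and
it is compact. \rbx

The lemma applies to $a=g^s_{\omega_1,\omega_2}$ with
$\omega_1,\omega_2$ in the same half-plane, and to products of such
functions. Indeed, $a-1$ and $a'$ then lie in $\bL_2(\R)$. So
$a=1+\wh k$ with $(1+|x|)k\in\bL_2(\R)$, and $k\in\bL_1(\R)$ by the
Cauchy--Schwarz inequality.

The rest of this section recalls the Fredholm theory in
$\bL_p(\R^+)$. It plays no part in the proof of the lifting theorems.
Let $PC^0_p$ be the closure, in the norm of Fourier
$\bL_p$-multipliers, of the functions of bounded variation that are
continuous on $\R\setminus\{0\}$. Let $\mathfrak R$ be the boundary of
the rectangle $-\infty\leqslant\xi\leqslant\infty$,
$0\leqslant\eta\leqslant\infty$, oriented clockwise, with sides
$\Gamma_1$ $(\eta=\infty)$, $\Gamma_2^\pm$ $(\xi=\pm\infty)$ and
$\Gamma_3$ $(\eta=0)$. With $z:=1/p-i\xi$, put
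\[
[u,v]_z:=\frac{ve^{\pi iz}-ue^{-\pi iz}}{2i\sin\pi z},\qquad
\sigma_c(z):=\frac{(-c)^{z-1}}{\sin\pi z}.
\]
Here $\sigma_c$ is the Mellin symbol of $\K_c$, and $[u,v]_z$ is the
Mellin symbol of $W_a$ when $a=u$ on $\R^+$ and $a=v$ on
$(-\infty,0)$. The operators $W_a$, $a\in PC^0_p$, and $\K_c$ are
assigned the following continuous functions on $\mathfrak R$:
\[
\mathcal W_a:=\begin{cases}
[a(+\infty),a(-\infty)]_z&\text{on }\Gamma_1,\\
a(\mp\eta)&\text{on }\Gamma_2^\pm,\\
{[a(+0),a(-0)]_z}&\text{on }\Gamma_3,
\end{cases}
\qquad
\mathcal K_c:=\begin{cases}
\sigma_c(z)&\text{on }\Gamma_1,\\
0&\text{on }\Gamma_2^\pm,\\
\sigma_c(z)&\text{on }\Gamma_3 .
\end{cases}
\]

\begin{theorem}[Duduchava \cite{Du87}; see also \cite{Du13}]\label{t4.2}
Let $\mathbf B$ be a finite sum of finite products of operators $\K_c$
and $W_a$, where the $a$ are $N\times N$ matrices with entries in
$PC^0_p$. Let $\mathcal B$ be the same sum of products of the
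functions $\mathcal K_c$ and $\mathcal W_a$. Then $\mathbf B$ is
Fredholm in $\bL_p(\R^+)^N$ if and only if $\det\mathcal B$ has no
zeros on $\mathfrak R$. In that case
$\operatorname{Ind}\mathbf B=-\operatorname{ind}\det\mathcal B$, where
$\operatorname{ind}$ is the winding number.
\end{theorem}

\section{Lifting and Fredholm properties of Mellin convolution
operators}
\label{s5}

We can now prove the main result, \cite[Theorems 5.1 and 5.2]{DD}.

\begin{theorem}\label{t5.1}
Let $1<p<\infty$, $s\in\R$, $c\in\C\setminus[0,\infty)$ and
$\gamma\in\C^+$. The operator $\K_c:\tH^s_p(\R^+)\to\bH^s_p(\R^+)$ is
equivalent to the operator $\La^s_{-\gamma}\K_c\La^{-s}_\gamma$ in
$\bL_p(\R^+)$, which has the following form.
\begin{enumerate}
\item If $c\gamma\in\C^-$, then
\begin{equation}\label{e14}
\La^s_{-\gamma}\K_c\La^{-s}_\gamma
=c^{-s}\K_cW_{g^s_{-c\gamma,\gamma}} .
\end{equation}
\item If $\gamma_0\in\C^+$ and $c\gamma_0\in\C^-$, then
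\begin{align}
\La^s_{-\gamma}\K_c\La^{-s}_\gamma
&=c^{-s}W_{g^s_{-\gamma,-\gamma_0}}\K_cW_{g^s_{-c\gamma_0,\gamma}}
\label{e15}\\
&=c^{-s}\K_cW_{g^s_{-\gamma,-\gamma_0}g^s_{-c\gamma_0,\gamma}}+\T,
\label{e16}
\end{align}
where $\T$ is compact in $\bL_p(\R^+)$.
\end{enumerate}
\end{theorem}
\pf The equivalence holds because the Bessel potentials are
isomorphisms. Multiplying \eqref{e11}, with $r=s$, by
$\La^{-s}_\gamma$ on the right gives \eqref{e15}, and \eqref{e14} is
the case $\gamma_0=\gamma$. By \eqref{e9} and \eqref{e12} the lifted
operator is $\K_c[m_s]$, where
\[
m_s(\zeta)=c^{-s}g^s_{-\gamma,-\gamma_0}(\zeta)\,
g^s_{-c\gamma_0,\gamma}(c\zeta).
\]
This function has the same values at $0$ and at $\infty$ as
$c^{-s}g^s_{-\gamma,-\gamma_0}g^s_{-c\gamma_0,\gamma}$, so
Lemma~\ref{l4.1} gives \eqref{e16}. \rbx

\begin{theorem}\label{t5.2}
Let $1<p<\infty$, $s\in\R$, $\gamma\in\C^+$ and
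\[
\A=\sum_{j=1}^nd_j\K_{c_j}:\tH^s_p(\R^+)\to\bH^s_p(\R^+),
\qquad d_j\in\C,\quad c_j\in\C\setminus[0,\infty).
\]
Suppose that $c_j\gamma\in\C^-$ for $j\leqslant l$, and for $j>l$ let
$\gamma_j\in\C^+$ satisfy $c_j\gamma_j\in\C^-$. Then $\A$ is
equivalent to the operator
\begin{align*}
\La^s_{-\gamma}\A\La^{-s}_\gamma
&=\sum_{j\leqslant l}d_jc_j^{-s}\K_{c_j}W_{g^s_{-c_j\gamma,\gamma}}
+\sum_{j>l}d_jc_j^{-s}W_{g^s_{-\gamma,-\gamma_j}}\K_{c_j}
W_{g^s_{-c_j\gamma_j,\gamma}}\\
&=\sum_{j\leqslant l}d_jc_j^{-s}\K_{c_j}W_{g^s_{-c_j\gamma,\gamma}}
+\sum_{j>l}d_jc_j^{-s}\K_{c_j}
W_{g^s_{-\gamma,-\gamma_j}g^s_{-c_j\gamma_j,\gamma}}+\T
\end{align*}
in $\bL_p(\R^+)$, where $\T$ is compact.
\end{theorem}
\pf Apply Theorem~\ref{t5.1} to each summand. \rbx

This completes the proof of the main result. We turn to its
consequences, beginning with the operators with a multiple pole,
\[
\K^n_c\vf(t):=\frac1\pi\int_0^\infty
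\frac{\tau^{n-1}\vf(\tau)\,d\tau}{(t-c\tau)^n},\qquad n=1,2,\dots
\]

\begin{theorem}\label{t5.3}
All operators $\K^n_c:\tH^s_p(\R^+)\to\bH^s_p(\R^+)$ are bounded. If
$\gamma,\gamma_0\in\C^+$ and $c\gamma_0\in\C^-$, the lifting of
$\K^n_c$ is obtained by applying $\partial_c^{n-1}/(n-1)!$ to the
right-hand side of \eqref{e15}. In particular,
\begin{multline}\label{e17}
\La^s_{-\gamma}\K^2_c\La^{-s}_\gamma
=c^{-s}W_{g^s_{-\gamma,-\gamma_0}}
\Big\{\big[\K^2_c-sc^{-1}\K_c\big]W_{g^s_{-c\gamma_0,\gamma}}\\
-s\gamma_0\,\K_cW_{g^{s-1}_{-c\gamma_0,\gamma}}\La^{-1}_\gamma\Big\}.
\end{multline}
\end{theorem}
\pf Let $\delta$ be the distance from $c$ to $[0,\infty)$. Since
$|\tau/(t-c\tau)|\leqslant1/\delta$, the series
$\K_w=\sum_{n\geqslant1}(w-c)^{n-1}\K^n_c$ converges in the operator
norm of $\bL_p(\R^+)$ for $|w-c|<\delta$. Further,
$g^s_{-w\gamma_0,\gamma}-1$ and its $\xi$-derivative are holomorphic
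$\bL_2(\R)$-valued functions of $w$ near $c$. By the observation
following Lemma~\ref{l4.1}, $W_{g^s_{-w\gamma_0,\gamma}}$ is
holomorphic in the operator norm as well. We may therefore apply
\eqref{e15} to $\vf\in\bS_+$ and differentiate in $c$. The derivatives
of the right-hand side are bounded operators in $\bL_p(\R^+)$, and the
assertions follow by density. \rbx

\begin{remark}\label{r2}
{\rm In \cite[Theorem 5.3]{DD} the last term of \eqref{e17} has the
coefficient $+s\gamma$ and is said to be compact. For $s\ne0$ it is
not compact. It has the form $\K_cW_b$ with $b(0)\ne0$, so by
Theorem~\ref{t4.2} its essential spectrum contains the nonzero numbers
$b(0)\sigma_c(z)$.}
\end{remark}

Finally, consider the model operator of \cite{DD},
\begin{equation}\label{e18}
\A=d_0I+W_{a_0}+\sum_{j=1}^nW_{a_j}\K_{c_j}W_{b_j}
\;:\;\tH^s_p(\R^+)^N\to\bH^s_p(\R^+)^N,
\end{equation}
where $I$ stands for $r_+$ and all symbols are $N\times N$ matrices
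with entries in $PC^0_p$. For $j\geqslant1$ the functions $a_j$ and
$b_j$ are assumed to have bounded holomorphic extensions to $\C^-$ and
$\C^+$, respectively. (For $1/p-1<s<1/p$ the operator makes sense
without this assumption. That case is set aside in \cite{DD}, and here
too.) Fix $\gamma\in\C^+$ and put $g:=g^s_{-\gamma,\gamma}$. This is a
continuous function of bounded variation, with
\[
g(+\infty)=1,\qquad g(0)=e^{-\pi si},\qquad g(-\infty)=e^{-2\pi si}.
\]
The symbol of $\A$ is defined by
\begin{equation}\label{e19}
\begin{gathered}
\mathcal A^s_p:=d_0\mathcal W_g+\mathcal W_{a_0g}
+\sum_{j=1}^n\mathcal W_{a_j}\mathcal K^s_{c_j}\mathcal W_{b_j},\\
\mathcal K^s_c:=\begin{cases}
c^{-s}\sigma_c(z)&\text{on }\Gamma_1,\\
0&\text{on }\Gamma_2^\pm,\\
e^{-\pi si}\sigma_c(z)&\text{on }\Gamma_3 .
\end{cases}
\end{gathered}
\end{equation}

\begin{theorem}\label{t5.4}
Let $1<p<\infty$ and $s\in\R$. The operator \eqref{e18} is Fredholm if
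and only if $\det\mathcal A^s_p$ has no zeros on $\mathfrak R$, and
then $\operatorname{Ind}\A=-\operatorname{ind}\det\mathcal A^s_p$.
\end{theorem}
\pf Let $j\geqslant1$. By the Paley--Wiener theorem and density,
$W^0_{b_j}$ preserves supports in $[0,\infty)$ and $W^0_{a_j}$
preserves supports in $(-\infty,0]$. Hence $W_{b_j}$ acts in the
spaces $\tH^r_p(\R^+)^N$ and commutes with $\La^{-s}_\gamma$, while
$W_{a_j}=r_+W^0_{a_j}\ell$ acts in the spaces $\bH^r_p(\R^+)^N$ and
commutes with $\La^s_{-\gamma}$. Also
$\La^s_{-\gamma}W_a\La^{-s}_\gamma=W_{ag}$ for every multiplier $a$,
because $W^0_a\La^{-s}_\gamma\vf$ is an extension of
$W_a\La^{-s}_\gamma\vf$. By \eqref{e16},
\[
\La^s_{-\gamma}\A\La^{-s}_\gamma=d_0W_g+W_{a_0g}
+\sum_{j=1}^nW_{a_j}\K_{c_j}W_{h_j}W_{b_j}+\T .
\]
Here $\T$ is compact and the $h_j$ are continuous functions of bounded
variation, with $h_j(\pm\infty)=c_j^{-s}$ and $h_j(0)=e^{-\pi si}$ by
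\eqref{e10}. Thus
$\mathcal K_{c_j}\mathcal W_{h_j}=\mathcal K^s_{c_j}$, and it remains
to apply Theorem~\ref{t4.2}. \rbx

\begin{remark}\label{r3}
{\rm This is \cite[Theorem 5.4]{DD}, with the branches of
Remark~\ref{r1} and with a sign in the symbol corrected. On
$\Gamma_1$ the symbol of $I$ is
\[
\mathcal W_g=e^{-\pi si}\,
\frac{\sin\pi(1/p-s-i\xi)}{\sin\pi(1/p-i\xi)},
\]
whereas the numerator printed in \cite{DD} is $\sin\pi(1/p+s-i\xi)$.
The sign can be checked on the case $p>2$, $s=-1/p$. Then
$1/p-1<s<1/p$, so $I:\tH^s_p(\R^+)\to\bH^s_p(\R^+)$ is invertible, and
its symbol cannot vanish at $\xi=0$.}
\end{remark}

\begin{thebibliography}{99}

\bibitem{DD} V.~D.~Didenko, R.~Duduchava, On Mellin convolution
operators in Bessel potential spaces, arXiv:1502.02756 (2015).

\bibitem{Du79} R.~Duduchava, \emph{Integral Equations with Fixed
Singularities}, Teubner, Leipzig, 1979.

\bibitem{Du87} R.~Duduchava, On algebras generated by convolutions and
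discontinuous functions, \emph{Integral Equations Operator Theory}
\textbf{10} (1987), 505--530.

\bibitem{Du13} R.~Duduchava, Mellin convolution operators in Bessel
potential spaces with admissible meromorphic kernels, \emph{Mem.
Differential Equations Math. Phys.} \textbf{60} (2013), 135--177;
corrected version, arXiv:1502.06248.

\bibitem{DT16} R.~Duduchava, M.~Tsaava, Mixed boundary value problems
for the Helmholtz equation in a model 2D angular domain,
arXiv:1605.09029 (2016).

\bibitem{DTs15} R.~Duduchava, T.~Tsutsunava, Integro-differential
equations of Prandtl type in the Bessel potential spaces, \emph{Mem.
Differential Equations Math. Phys.} \textbf{66} (2015), 45--64.

\bibitem{Es81} G.~I.~Eskin, \emph{Boundary Value Problems for Elliptic
Pseudodifferential Equations}, Amer. Math. Soc., Providence, RI, 1981.

\bibitem{Tr95} H.~Triebel, \emph{Interpolation Theory, Function
Spaces, Differential Operators}, 2nd ed., Johann Ambrosius Barth,
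Heidelberg, 1995.

\bibitem{Wi66} H.~Widom, Hankel matrices, \emph{Trans. Amer. Math.
Soc.} \textbf{121} (1966), 1--35.

\bibitem{Ya} D.~R.~Yafaev, Quasi-diagonalization of Hankel operators,
arXiv:1403.3941 (2014).

\end{thebibliography}

\end{document}
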